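# First-order logic has no limit law on preferential attachment graphs with degree exponent below three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the preferential attachment graph with m ≥ 2 edges per vertex and attachment probabilities proportional to degree plus δ. For every δ ∈ (−m, 0), that is, for every degree exponent in (2, 3), we show that the first-order convergence law fails. One sentence, depending only on m, has probability tending to 1 along one explicit sequence of sizes and to 0 along another. Together with Özdemir's convergence theorem for δ ≥ 0, this determines exactly when the sequential model with m ≥ 2 obeys the convergence law. We also show that the almost sure theory is undecidable when δ < 0.

## 1. Introduction

A sequence of random graphs G_n obeys the *convergence law* if P(G_n ⊨ φ) converges for every first-order sentence φ in the language of adjacency (∼) and equality. It obeys the *zero-one law* if every limit is 0 or 1. Sentences are evaluated on the underlying simple graph.

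### The model

Fix m ≥ 2 and δ > −m. Start from a fixed multigraph G_{t₀} on [t₀] with minimum degree at least m. For t > t₀, obtain G_t from G_{t−1} by adding a vertex t, which sends m edges, one at a time, to vertices of [t].

Put D_t(v) = deg_{G_t}(v) + δ for v ≤ t, and D_t(v) = 0 for v > t. We make one assumption. Given all earlier edges, the probability p that the next edge sent by t ends at v < t satisfies

$$
\Big(1-\frac{C_0}{t}\Big)D_{t-1}(v)\ \le\ (2m+\delta)\,t\,p\ \le\ \Big(1+\frac{C_0}{t}\Big)\big(D_{t-1}(v)+\eta(v)\big). \tag{1}
$$

Here C₀ is a constant and η(v) is the number of edges that t has already sent to v.

This covers three standard models:

- the *sequential model* of [6, 10, 14], in which degrees are updated after each edge;
- the *independent model*, in which the m endpoints are independent given G_{t−1};
- the Bollobás–Riordan-type model with loops [7, Chapter 8].

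Their degree exponent is τ = 3 + δ/m.

### Previous results

Uniformly random graphs obey the zero-one law [1, 3]. Shelah and Spencer showed that G(n, p) can violate even the convergence law [15, 16]. For preferential attachment the following is known.

- The zero-one law fails for δ = 0 and m ≥ 3, by work of Kleinberg and Kleinberg [8].
- It holds for δ = 0 and m = 1 (Malyshkin and Zhukovskii [12]).
- In the independent model with δ > 0, sentences with at most m − 2 variables have limiting probabilities (Malyshkin [11]).
- The sequential model obeys the full convergence law for every δ ≥ 0 (Özdemir [14, Theorem 1.1]). His parameter α ∈ [0, 1) corresponds to δ = 2mα/(1 − α).

Malyshkin and Zhukovskii [13], discussing uniform and classical preferential attachment, raise the question of whether the convergence law ever fails for attachment models. Özdemir remarks that behaviour of Shelah–Spencer type is hard to expect in them. To my knowledge, no failure was known for any parameters, and the whole range δ < 0 was open. This is the range 2 < τ < 3 most often used to model real networks.

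### New results

Write lg b = ⌊log₂ b⌋ for b ≥ 1, and lg 0 = 0. Define the iterated logarithm by h(0) = 0 and h(b) = 1 + h(lg b) for b ≥ 1. It is nondecreasing and takes every nonnegative integer value.

**Theorem 1.** For every m ≥ 2 there is a first-order sentence φ_m such that, for every δ ∈ (−m, 0) and every model satisfying (1),

$$
\mathbb P(G_n\models\varphi_m)\longrightarrow
\begin{cases}
1&\text{as } n\to\infty \text{ with } h(n)\equiv 0 \pmod 6,\\
0&\text{as } n\to\infty \text{ with } h(n)\equiv 3 \pmod 6.
\end{cases}
$$

**Corollary.** For m ≥ 2, the sequential model obeys the convergence law if and only if δ ≥ 0.

The "if" direction is Özdemir's theorem, and the "only if" direction is new. We make no claim about the other variants when δ ≥ 0.

**Theorem 2.** Fix a model satisfying (1), with m ≥ 2 and δ ∈ (−m, 0). No algorithm separates the sentences whose probability tends to 1 from the sentences that are false in every finite graph.

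### Method

A *cherry* on a pair of vertices is a common neighbour of the pair. Our starting point is an idea from Lichev's paper on the chromatic number [10], which builds on Garavaglia and Stegehuis [6]. When τ < 3, attaching many cherries to the pairs of a prescribed graph forces its vertices to be hubs, while the cherries themselves are supplied by young vertices. We use this idea, but none of the results of [6, 10].

Having at least K cherries is a first-order relation. We show that it locates vertices of degree about √n, and that its presence and absence can encode any small set system on such vertices. We then interpret arithmetic and speak about h(n), following Kaufmann and Shelah [5] and Shelah and Spencer [15].

There is one further obstacle. The hubs that we can define have polynomially different degrees, whereas the encoding needs nearly equal degrees. A pigeonhole argument inside the interpreted arithmetic overcomes this.

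### Notation

From now on δ ∈ (−m, 0) and n is large. Set

$$
\gamma=\frac{m}{2m+\delta}=\frac12+100\varepsilon,\qquad K=2m+1000,
$$

$$
T=\lceil n^{3/4}\rceil,\qquad \Lambda=(\ln n)^2,\qquad L=\lg\lg n.
$$

Thus 1/2 < γ < 1 and 0 < ε < 1/200. The positive constants c and C depend only on the model and may change from line to line. "Whp" means with probability tending to 1. The history up to G_t is denoted by ℱ_t. Numerical functions of vertices are extended to sets by summation.

Write **x ⋈ y** if x ≠ y and x, y have at least K common neighbours in G_n.

## 2. Degrees

**Lemma 3.** Let t₀ ≤ s ≤ n, and let A ⊆ [s] be determined by ℱ_s. With conditional probability at least 1 − 2e^{−cΛ}, the following hold for all t ∈ [s, n]:

- D_t(A) ≤ C max(D_s(A), Λ)(t/s)^γ;
- if D_s(A) ≥ Λ, then D_t(A) ≥ c D_s(A)(t/s)^γ.

*Proof.* Assume A ≠ ∅, and put Δ_t = D_t(A) − D_{t−1}(A) ∈ [0, m]. Since D_{t−1}(A) ≥ m + δ > 0, (1) gives E[Δ_t | ℱ_{t−1}] ≤ C D_{t−1}(A)/t. As η(A) ≤ Δ_t, a second use of (1) gives

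$$
\mathbb E[\Delta_t\mid\mathcal F_{t-1}]=\big(\gamma/t+O(t^{-2})\big)D_{t-1}(A). \tag{2}
$$

Define

$$
P_t=\prod_{i=s+1}^t\Big(1+\frac{\mathbb E[\Delta_i\mid\mathcal F_{i-1}]}{D_{i-1}(A)}\Big).
$$

Each factor is at least 1, and c(t/s)^γ ≤ P_t ≤ C(t/s)^γ. The process R_t = D_t(A)/P_t is a martingale with increments bounded by m. Its conditional variance at step t is at most

$$
m\,\mathbb E[\Delta_t\mid\mathcal F_{t-1}]/P_t^2\le C R_{t-1}s^\gamma t^{-1-\gamma}.
$$

Put b = max(D_s(A), Λ), and stop when |R_t − R_s| ≥ b/2. The stopped martingale has total conditional variance at most Cb.

Freedman's inequality [2] says that a martingale with increments bounded by m and total conditional variance at most v ever deviates by a with probability at most 2exp(−a²/(2v + 2ma)). So we stop with probability at most 2e^{−cb}. If we do not stop, both bounds hold. ∎

Define the *weight* of v ∈ [n] by

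$$
w(v)=\max(D_T(v),\Lambda)\,(n/T)^\gamma .
$$

Weights are determined by ℱ_T. Call v *heavy* if w(v) ≥ n^{1/3}, and *moderate* if w(v) ≤ n^{1/2+10ε}. A heavy vertex has v ≤ T and D_T(v) > Λ.

Let 𝒢 be the event that the conclusions of Lemma 3 hold for all singletons and all s. It holds whp. On 𝒢, for t₀ ≤ t ≤ n,

$$
D_t(v)\le C\Lambda(t/v)^\gamma,\quad\text{and}\quad w(v)\le C\Lambda(n/v)^\gamma\ \text{ if } v\le T, \tag{3}
$$

$$
D_t(v)\le \Lambda+Cw(v)(t/n)^\gamma, \tag{4}
$$

$$
c\,w(v)(t/n)^\gamma\le D_t(v)\le Cw(v)(t/n)^\gamma\quad\text{if } v \text{ is heavy and } t\ge T. \tag{5}
$$

For (3), start Lemma 3 at time max(v, t₀). For (5), and for (4) with t ≥ T, start it at time max(v, T). For (4) with t < T, either D_t(v) < Λ, or the lower bound in Lemma 3 applies between times t and T.

## 3. Cherries locate hubs

**Lemma 4.** Whp the following hold for all distinct x, y.

(a) If x, y are heavy and w(x)w(y) ≥ n^{1+ε}, then x ⋈ y.

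(b) If x, y are moderate and w(x)w(y) ≤ n^{1−ε}, then x ⋈ y fails.

(c) If x, y are moderate, they have fewer than K common neighbours in [T].

*Proof.* (a) Condition on ℱ_T. As long as (5) has not failed, each t ∈ (n/2, n] sends its first edge to x and its second to y with conditional probability at least c w(x)w(y)/n² ≥ c n^{ε−1}. By comparison with a binomial variable, the probability that 𝒢 holds and fewer than K vertices do so is at most exp(−cn^ε). Take a union bound over pairs.

(b) and (c). Put s = ⌈n^ε⌉. We first show that whp

$$
\text{every moderate } v\le s \text{ has degree at most } 2m \text{ in } G_s. \tag{6}
$$

If the degree is larger, then D_s(v) > m + 1. For D > m and 0 ≤ Δ ≤ m,

$$
\frac1{D+\Delta-m}\le\frac1{D-m}\Big(1-\frac{\Delta}{D}\Big).
$$

So (2) gives E[1/(D_T(v) − m) | ℱ_s] ≤ C(s/T)^γ. By Markov's inequality, v is moderate with conditional probability at most C n^{1/2+10ε}(s/n)^γ ≤ C n^{−89ε}. Summing over v ≤ s proves (6).

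Let x < y be moderate. Under (6) they have at most 2m common neighbours in [max(y, s)]. Indeed, if y ≤ s this is (6), and otherwise these neighbours are endpoints of edges sent by y.

Every other common neighbour is a vertex t > max(y, s) that sends edges to both x and y. Given ℱ_{t−1}, this has probability at most

$$
q_t=C D_{t-1}(x)D_{t-1}(y)/t^2.
$$

Let H_t be the number of these common neighbours up to time t, and let Q_t be the sum of q_i over max(y, s) < i ≤ t. Put t\* = n in case (b) and t\* = T in case (c). It suffices to show that H_{t\*} < 1000.

On 𝒢, (4) gives

$$
Q_{t^*}\le C\Big(\frac{\Lambda^2}{s}+\Lambda n^{-90\varepsilon}+\frac{w(x)w(y)}{n}\Big(\frac{t^*}{n}\Big)^{200\varepsilon}\Big)\le n^{-\varepsilon/2}.
$$

Here the third term is at most n^{−ε} in case (b), and O(n^{20ε−50ε}) in case (c). Also, (3) gives

$$
Q_{t^*}\le\lambda_{xy}:=C\Lambda^2n^{200\varepsilon}(xy)^{-\gamma}.
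$$

Now fix any pair x < y, and let a = min(n^{−ε/2}, λ_{xy}), a deterministic number. The process (1 + 1/a)^{H_t} exp(−Q_t/a) is a supermartingale starting at 1. Hence

$$
\mathbb P(H_{t^*}\ge1000,\ Q_{t^*}\le a)\le e\,a^{1000}\le e\,n^{-499\varepsilon}\lambda_{xy}^2 .
$$

Since 2γ > 1, the sum over all pairs is O(Λ⁴n^{−99ε}) = o(1). ∎

Call a vertex *central* if it lies on an induced 4-cycle of the graph ([n], ⋈). This is a first-order property. Put

$$
\mathcal I=[\,n^{1/2-3\varepsilon},\ n^{1/2+3\varepsilon}\,].
$$

**Lemma 5.** Whp every central vertex has weight in ℐ.

*Proof.* Let {x, x′} and {y, y′} be the nonadjacent pairs of an induced 4-cycle, with w(x) ≤ w(x′) and w(y) ≤ w(y′). By Lemma 4(a), w(x) and w(y) are at most n^{1/2+ε/2}. Since x ⋈ y, Lemma 4(b) shows that both are at least n^{1/2−3ε/2}. By Lemma 4(a) again, w(x′) and w(y′) are at most n^{1/2+5ε/2}. ∎

## 4. Cherries encode set systems

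We first find many vertices whose heavy neighbourhoods are under control. For z ≤ T let

$$
B(z)=\{u: u\sim z,\ w(u)\ge n^{1/2-5\varepsilon}\}.
$$

This set lies in [T] and is determined by ℱ_T. Put σ = 2/(1 − γ) > 4 and M = Λ^{σ+11}.

**Lemma 6.** Whp, for every power of two W ∈ [n^{1/2−4ε}, n^{1/2+4ε}], there are at least n^{2ε} vertices z ≤ T such that:

- the sets B(z) are pairwise disjoint;
- w(B(z)) ≤ W;
- each B(z) contains at least Λ vertices of weight at least W/M.

*Proof.* We work on 𝒢. For each of the O(log n) values of W we use Lemma 3 twice more, which costs o(1) in probability overall. Put

$$
j=\big\lceil n(\Lambda^{\sigma+2}/W)^{1/\gamma}\big\rceil,\qquad j_0=j/\Lambda^{\sigma},\qquad j_1=\lceil\Lambda^7j\rceil,\qquad j_2=\lceil\Lambda^8j\rceil .
$$

Then j ≥ n^{96ε}. Since 104ε/γ < 0.52, we also have j₂ ≤ T.

Let Z be the set of z ∈ (j, 2j] with no neighbour v ≤ j₀. It is determined by ℱ_{2j}. By (3), the vertices v ≤ j₀ have total degree at most CΛ j^γ j₀^{1−γ} = Cj/Λ in G_{2j}. Hence |Z| ≥ j/2, and cj ≤ D_{2j}(Z) ≤ Cj.

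*Total weight.* Let z ∈ Z. It has at most m older neighbours, each of weight at most CΛ^{σ+1}(n/j)^γ. For d = j, 2j, 4j, …, it has at most CΛ(d/j)^γ neighbours in (d, 2d] ∩ [T], each of weight at most CΛ(n/d)^γ. Therefore

$$
w(B(z))\le C(\Lambda^{\sigma+1}+\Lambda^3)(n/j)^\gamma\le W.
$$

*Neighbours of large weight.* Lemma 3, applied to Z from time 2j, gives D_{j₂}(Z) ≥ cjΛ^{8γ} and D_{j₁}(Z) ≤ CjΛ^{7γ}. So the set Y of vertices in (j₁, j₂] with a neighbour in Z has size at least cjΛ^{8γ}.

Put w₀ = (n/j₂)^γ. Lemma 3, applied to Y from time j₂, gives w(Y) ≥ c₁|Y|w₀ for a constant c₁ > 0. Call y ∈ Y *strong* if w(y) ≥ c₁w₀/2. Since w₀ ≥ cW/Λ^{σ+10}, strong vertices have weight at least W/M ≥ n^{1/2−5ε}.

By (3), each y ∈ Y has weight at most CΛ²w₀. So there are at least c|Y|/Λ² ≥ cjΛ^{8γ−2} strong vertices. The members of Z with fewer than Λ strong neighbours account for at most jΛ of these, a vanishing proportion because 8γ − 2 > 2. Each z ∈ Z has at most CΛ^{8γ+1} neighbours in [j₂]. Hence at least cj/Λ³ members of Z have at least Λ strong neighbours.

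*Disjointness.* For z ∈ Z we have |B(z)| ≤ W/n^{1/2−5ε} ≤ n^{9ε}. Each u ∈ B(z) satisfies u > j₀ and has at most CΛ^{σ+1} neighbours in Z. This follows from (3) if u ≤ 2j, and otherwise u has at most m such neighbours. A greedy choice therefore gives at least cj/(Λ^{σ+4}n^{9ε}) ≥ n^{2ε} suitable vertices with disjoint sets B(z). ∎

The *trace* of a vertex u on a set X is tr_X(u) = {x ∈ X : u ⋈ x}. The next proposition is the main probabilistic step. It holds simultaneously for all choices of its data.

**Proposition 7.** Whp the following holds. Let V ∈ ℐ, and let X be a set of at most 2L heavy vertices, each of weight at most V. Let F₁, …, F_r ⊆ X, where 0 ≤ r ≤ L², with repetitions and empty sets allowed. Suppose that

$$
\prod_{i=1}^r\ \prod_{x\in F_i}\Big(\frac V{w(x)}\Big)^K\le n^{\varepsilon/2}. \tag{7}
$$

Then some vertex z has distinct neighbours u₁, …, u_r ∉ X, with weights in [n/(2MV), n/V], such that tr_X(u_i) = F_i for all i, and tr_X(u) = ∅ for every other neighbour u of z.

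Condition (7) is automatic if all weights in X are at least V/(2M), because (2M)^{2KL³} = n^{o(1)}.

*Proof.* Condition on a history up to time T for which Lemma 6 holds. Fix the data, and let W be the power of two in (n/(2V), n/V].

Choose vertices z_g, for 1 ≤ g ≤ ⌊n^ε⌋, as in Lemma 6 and with B_g = B(z_g) disjoint from X. In each B_g choose distinct vertices u_{g,1}, …, u_{g,r} of weight at least W/M. Make these choices depend on V only through W. Call (u_{g,i}, x) a *required pair* if x ∈ F_i.

Let ℰ be the event that, for some g, every required pair in B_g × X has at least K common neighbours in (T, n], and every other pair in B_g × X has none there. We shall prove

$$
\mathbb P(\mathcal G\setminus\mathcal E\mid\mathcal F_T)\le\exp(-n^{\varepsilon/4}). \tag{8}
$$

This suffices. There are exp(O(L log n)) choices of (W, X, F₁, …, F_r), so whp ℰ holds for all of them. Take z = z_g for a g witnessing ℰ. All vertices of B_g ∪ X are moderate, so by Lemma 4(c) the vertices of B_g have the desired traces. Any other neighbour u of z has w(u) < n^{1/2−5ε}, so w(u)w(x) ≤ n^{1−2ε} for all x ∈ X. Its trace is empty by Lemma 4(b).

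**Step 1: coupling with independent variables.** Put A = X ∪ ⋃_g B_g and π_t(v) = w(v)n^{−γ}t^{γ−1}. For T < t ≤ n, as long as (5) has not failed, each edge sent by t ends at v ∈ A with conditional probability in [cπ_t(v), Cπ_t(v)]. Moreover,

$$
\pi_t(A)\le w(A)/T\le 2n^{1/2+5\varepsilon-3/4}=o(1).
$$

We can therefore choose disjoint intervals I_t(v) ⊂ [0, 1], for v ∈ A, of lengths Cπ_t(v). Let J_t(v) be the initial part of I_t(v) of length cπ_t(v). For S ⊆ A, write I_t(S) for the union of the intervals I_t(v) with v ∈ S.

Give each *slot* (t, ℓ), where T < t ≤ n and 1 ≤ ℓ ≤ m, an independent uniform value in [0, 1]. Use it to generate the ℓ-th edge of t as follows. If the true conditional probabilities p(v), v ∈ A, obey the bounds above, send the edge to v ∈ A exactly when the value lies in the initial part of I_t(v) of length p(v). Use the rest of [0, 1] for the vertices outside A. If the bounds fail, sample the edge in any way with the correct law.

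This generates the correct process. On 𝒢, for every slot and every v ∈ A,

$$
\text{value in }J_t(v)\ \Longrightarrow\ \text{edge ends at }v\ \Longrightarrow\ \text{value in }I_t(v). \tag{9}
$$

Steps 2 and 3 concern only the independent values. We do not condition on 𝒢.

**Step 2: exposing the slots that may hit X.** A slot of t is *marked* if its value lies in I_t(X). Reveal which slots are marked, and their values. A slot is *open* if it is unmarked and another slot of the same t is marked.

For x ∈ X, let O_x be the set of slots (t, 2), with t > n/2, such that (t, 1) has its value in J_t(x) and is the only marked slot of t. The sets O_x are disjoint and consist of open slots.

By Chernoff bounds, with probability at least 1 − exp(−n^{1/5}):

- |O_x| ≥ c w(x) for all x ∈ X;
- for each d ∈ {T, 2T, 4T, …} with d < n, at most CLV(d/n)^γ open slots have t ∈ (d, 2d].

For the first statement, |O_x| is a sum of independent indicators with mean at least c w(x) ≥ cn^{1/3}. For the second, the marked slots in the range are counted by such a sum with mean at most CLV(d/n)^γ, and V(d/n)^γ ≥ n^{0.23}. Each marked slot creates fewer than m open ones.

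Fix an outcome with these two properties. Since VW ≤ n and γ > 1/2, for every g we have

$$
\sum_{(t,\ell)\text{ open}}|I_t(B_g)|\le CL\,\frac{VW}{n}\sum_d (d/n)^{2\gamma-1}\le CL. \tag{10}
$$

**Step 3: trying the sets B_g in turn.** In round g, reveal which open slots have values in I_t(B_g), and reveal those values. These slots are *used* in round g. Given everything revealed before round g, the unused open slots have independent values. Each is uniform on the complement of I_t(X ∪ B₁ ∪ … ∪ B_{g−1}), a set of measure 1 − o(1).

Round g *succeeds* if the slots used in it are exactly the following: for each required pair (u_{g,i}, x), some K slots of O_x, with values in the corresponding intervals J_t(u_{g,i}).

Suppose fewer than n^{1/4} slots were used before round g. Then each O_x still has at least c w(x) unused slots, because x is heavy. Assign to each required pair (u_{g,i}, x) a collection of K groups of unused slots of O_x. Make all groups disjoint, each of size at least c w(x)/L².

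Choose one slot from each group. A chosen slot lands in its interval J_t(u_{g,i}) with probability at least cW/(Mn) ≥ c/(MV). By (10), all the other unused open slots miss I_t(B_g) with probability at least e^{−CL}. Different choices of slots give disjoint events, and each of these events implies success.

There are at most 2L³ required pairs in the round. Summing over the choices and using (7), the round succeeds with conditional probability at least

$$
e^{-CL}\prod_{i=1}^r\prod_{x\in F_i}\Big(\frac{c\,w(x)}{L^2MV}\Big)^K
\ \ge\ e^{-CL}\Big(\frac{c}{L^2M}\Big)^{2KL^3}n^{-\varepsilon/2}\ \ge\ n^{-2\varepsilon/3}.
$$

So the probability that every round fails and fewer than n^{1/4} slots are used in total is at most exp(−n^{ε/3}/2).

Given Step 2, the total number of used slots is a sum of independent indicators. By (10) its mean is at most CLn^ε, so it reaches n^{1/4} with probability at most exp(−n^{1/4}). Including the failure probability of Step 2, some round succeeds with probability at least 1 − exp(−n^{ε/4}).

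**Step 4: returning to the graph.** Suppose 𝒢 holds and round g succeeds. By (9), each required pair in B_g × X has at least K common neighbours in (T, n].

Conversely, let t > T be a common neighbour of u ∈ B_g and x ∈ X. By (9), one slot of t has its value in I_t(x) and another in I_t(u). The latter is open and is used in round g. So it belongs to O_{x′}, and u = u_{g,i}, for some required pair (u_{g,i}, x′). The only marked slot of t has its value in J_t(x′), so x = x′. Thus (u, x) is required, and ℰ holds. This proves (8). ∎

Define

$$
S(y,z)=\{u: u\sim z\ \text{ and }\ u\bowtie y\}.
$$

**Lemma 8.** Whp:

(a) For every V ∈ ℐ and 1 ≤ r ≤ L + 1, some set S(y, z) consists of exactly r vertices, all with weights in [V/(2M), V].

(b) Every vertex with weight in [√n/(2M), √n] is central.

*Proof.* (a) Put V′ = n/V ∈ ℐ. Lemma 6, with W ∈ (V′/2, V′], gives a vertex y with weight in [V′/(2M), V′]. Apply Proposition 7 with V′, X = {y} and F₁ = … = F_r = {y}.

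(b) Let x be such a vertex. Apply Proposition 7 three times, with V = √n and r = 1. Each application returns a new vertex in the same weight range.

1. X = {x} and F₁ = ∅ give x′.
2. X = F₁ = {x, x′} gives y.
3. X = {x, x′, y} and F₁ = {x, x′} give y′.

Then x, y, x′, y′ form an induced 4-cycle of ⋈. ∎

## 5. The sentence

Say that z *codes* the family 𝒜 on X if 𝒜 is the set of nonempty traces on X of the neighbours of z. If X is first-order definable with parameters, we can quantify over the members of 𝒜 by quantifying over the neighbours of z.

### Finite arithmetic

Let 𝔑_N be the structure on {0, …, N} with its usual order and six binary relations on pairs (a, b):

$$
a=\lfloor b/2\rfloor,\quad a=b\bmod 6,\quad a=\lg b,\quad a=h(b),\quad a=\nu(b),\quad \mathrm{bit}(a,b).
$$

Here ν(b) is the number of ones in the binary expansion of b, and bit(a, b) says that the coefficient of 2^a in that expansion is 1. Each relation contains only pairs with a ≤ b.

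There is a first-order sentence whose finite models are exactly the copies of the structures 𝔑_N. It says that the order is linear, that the first five relations are functions of b with the correct initial values, and that the following recursions hold wherever their arguments exist:

- b mod 6 cycles through 0, …, 5, which also defines parity;
- ⌊(b + 2)/2⌋ = ⌊b/2⌋ + 1;
- lg b = 1 + lg⌊b/2⌋ for b ≥ 2, and h(b) = 1 + h(lg b) for b ≥ 1;
- ν(b) equals ν(⌊b/2⌋) for even b, and ν(⌊b/2⌋) + 1 for odd b;
- bit(0, b) holds exactly when b is odd, and bit(a + 1, b) holds exactly when bit(a, ⌊b/2⌋) does.

By induction, these conditions determine all six relations on a finite linear order.

### Rulers

A tuple of vertices p = (y, z, z₀, …, z₆) defines a structure on S = S(y, z) as follows.

- Put a ≼ b if every member of the family coded by z₀ on S that contains b also contains a.
- For 1 ≤ i ≤ 6, put (a, b) in the i-th relation if a ≼ b and {a, b} belongs to the family coded by z_i on S. The case a = b is allowed.

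Call p a *ruler* if this structure is isomorphic to some 𝔑_N. In that case write N_p = N and k_p = lg lg N_p, and identify the elements of S with the numbers they represent. Being a ruler is a first-order property of p.

A ruler p is *admissible* if all its elements are central and k_p ≥ K.

A ruler q *beats* a ruler p if there are an element b of p, an element k of q, and a vertex z′ with the following properties.

1. In p we have ν(b) = k_p.
2. In q we have h(k) + 5 ≤ h(N_q).
3. Let X₀ be the set of elements a of p with bit(a, b), and let X₁ be the set of elements of q below k. Regard both as sets of vertices. Then z′ codes, on the symmetric difference X₀ △ X₁, a perfect matching between X₀ ∖ X₁ and X₁ ∖ X₀.

These notions are first-order, and their definitions depend only on K = 2m + 1000. Our sentence is

> **φ_m:** there is an admissible ruler p, beaten by no ruler, with h(N_p) ≡ 4 (mod 6).

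### Proof of Theorem 1

Assume that n is large and that the conclusions of Lemma 5, Proposition 7 and Lemma 8 hold. This is the case whp, and the rest of the argument is deterministic. Note that h(L) = h(n) − 2, and that h(k_p) = h(N_p) − 2 for admissible p.

**Claim 1.** For each V ∈ ℐ there is a ruler q with N_q = L whose elements have weights in [V/(2M), V]. For V = √n it is admissible.

*Proof.* Take a set S(y, z) of size L + 1 from Lemma 8(a), and identify it with {0, …, L}. Consider the family of nonempty initial segments, and the six families of sets {a, b} describing the relations of 𝔑_L. Each family has at most L² members, and (7) is automatic. So Proposition 7 provides vertices z₀, …, z₆ coding them.

For V = √n, all elements are central by Lemma 8(b), and lg lg L ≥ K for large n. ∎

**Claim 2.** An admissible ruler p with N_p = L is beaten by no ruler.

*Proof.* Suppose q beats p. The matching shows that k = |X₁| = |X₀| = k_p. Hence

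$$
h(N_q)\ge h(k_p)+5=h(L)+3=h(n)+1.
$$

This is impossible, because N_q < n. ∎

**Claim 3.** Every admissible ruler p with h(N_p) ≤ h(n) − 5 is beaten.

*Proof.* Put k = k_p. Then h(k) + 5 ≤ h(L), so k < L. Also N_p ≥ 2^{2^k}.

Sort the elements 0, …, 2^k − 1 of p by weight. Take g = ⌊2^k/k⌋ disjoint blocks, each consisting of k consecutive elements in this sorted list. By Lemma 5 all the weights lie in ℐ, whose endpoints have ratio n^{6ε}. So in some block X₀ the largest and smallest weights have ratio at most n^{6ε/g}. Let V ∈ ℐ be the largest weight in X₀.

The number b = Σ_{a∈X₀} 2^a is less than 2^{2^k}, so it is an element of p. Its set of bits is X₀, and ν(b) = k.

Take the ruler q given by Claim 1 for this V, and let X₁ consist of its first k elements. Choose a perfect matching between X₀ ∖ X₁ and X₁ ∖ X₀, and let F₁, …, F_r be its pairs. The set X = X₀ △ X₁ has at most 2L vertices, all heavy and of weight at most V.

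Since k ≥ K > 1000, we have g ≥ 24k² ≥ 24Kk. The left side of (7) is therefore at most

$$
n^{6\varepsilon Kk/g}\,(2M)^{Kk}\le n^{\varepsilon/4}(2M)^{KL}\le n^{\varepsilon/2}.
$$

By Proposition 7, some vertex codes the matching on X. Thus q beats p. ∎

Suppose h(n) ≡ 0 (mod 6). Claims 1 and 2 give an unbeaten admissible ruler p with h(N_p) = h(n) − 2 ≡ 4 (mod 6). So φ_m holds.

Suppose h(n) ≡ 3 (mod 6). By Claim 3, every unbeaten admissible ruler p has h(n) − 4 ≤ h(N_p) ≤ h(n). The possible residues of h(N_p) modulo 6 are 5, 0, 1, 2 and 3. So φ_m fails. This proves Theorem 1. ∎

### Proof of Theorem 2

Given a first-order sentence ψ about graphs, construct the following sentence ψ\*. It says that there are y, z, z′ such that S(y, z) is nonempty, and ψ holds in the graph on S(y, z) whose edges are the two-element members of the family coded on it by z′. The map ψ ↦ ψ\* is computable.

If no finite graph satisfies ψ, then ψ\* is false in every finite graph.

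Suppose a finite graph H satisfies ψ. Whp, Lemma 8(a) with V = √n gives a set S(y, z) of size |V(H)|, and Proposition 7 gives a vertex z′ coding a copy of H on it. So ψ\* holds whp.

An algorithm separating the two classes of sentences would therefore decide whether ψ is satisfied by some finite simple graph. That problem is undecidable, by the graph form of Trakhtenbrot's theorem [4, 9]. ∎
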